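\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}[1]{\par\medskip\noindent{\it #1.}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\title[Rigorous finite-size scaling of the stochastic SIR model]
{Rigorous finite-size scaling of the stochastic
susceptible-infected-recovered model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The product $UP$ of the moment ratio $U$ of the outbreak size and the
order parameter $P$ was found in simulations to take the same critical
value for the stochastic susceptible-infected-recovered model as for
percolation. We study it without any scaling hypothesis. On the periodic
square lattice of side $L$ we prove hyperscaling, and show that $UP$ tends
to $1$ in the spreading regime, tends to $0$ in the non-spreading regime,
and stays between two positive constants throughout the critical window.
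We prove that the critical $UP$ equals an explicit combination of crossing
probabilities between blocks of radius $r$, up to an error bounded by a
power of $r/L$. All microscopic amplitudes therefore cancel. On every
three-coordinated lattice we show that the outbreak is exactly a site-bond
percolation cluster, so that for a seed of two neighbors $UP$ equals its
percolation value at every size and every infection rate.
\end{abstract}

\maketitle

\section{Introduction}

The stochastic susceptible-infected-recovered (SIR) model describes a
disease that passes between neighbors on a lattice and leaves permanent
immunity. Its threshold has long been assigned to the universality class
of dynamic percolation \cite{grassberger,cardy}. On the square lattice,
simulations locate it at the reduced immunization rate
$c_c=0.1765005(10)$ \cite{tz}. De Souza, Tom\'e and Ziff \cite{stz}
measured the first two moments $S$ and $M$ of the outbreak size and the
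probability $P$ of reaching the border. They assumed the scaling laws of
percolation, inferred that $UP$ with $U=M/S^2$ is scale invariant, and
found the critical value $1.0167(1)$ for the SIR model and for site and
bond percolation alike.

For ordinary planar percolation such scaling laws are theorems
\cite{kesten,bcks}, and microscopic amplitudes are known to factor out of
connection probabilities \cite{gps,camia}. Conformal invariance is proved
for site percolation on the triangular lattice \cite{smirnov}. It has
recently been announced for bond percolation on the square lattice
\cite{openai}, which is the epidemic with a fixed infectious period.

These results do not cover the stochastic SIR model. Its random infectious
period makes the associated percolation both dependent and directed
\cite{kuulasmaa}, and the probability of infecting a distant boundary is
not known to be comparable with that of being infected from it. Cox and
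Durrett \cite{cox} used crossing arguments to prove a shape theorem in the
spreading regime, and van den Berg, Grimmett and Schinazi \cite{bgs} proved
exponential decay in the non-spreading regime. To our knowledge, the
finite-size behavior of $S$, $M$ and $UP$ around the threshold has rested
on simulation and scaling assumptions.

Here we prove that behavior for the model and geometry of \cite{stz}, and
we reduce $UP$ to macroscopic crossing probabilities with a power-law
error. On three-coordinated lattices we obtain an exact identity with
percolation. We do not prove that the critical $UP$ converges on the square
lattice, nor do we compute the number $1.0167$. What we show there is that
convergence and universality of $UP$ follow from those of the crossing
probabilities, with no further assumption.

Section \ref{s2} gives the definitions and the results. In section
\ref{s3} we derive the exact identity and the percolation estimates needed
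later. The finite-size scaling of $UP$ is proved in section \ref{s4}, and
section \ref{s5} concludes.

\section{Definition and results}
\label{s2}

An infected site of the square lattice recovers at rate $c$ and attempts to
infect each neighbor at rate $(1-c)/4$. The final state has the following
standard description \cite{kuulasmaa}. Give the sites independent
exponential variables $T_x$ of mean one. Given these, each arrow from $x$
to a neighbor is independently open with probability
\begin{equation}
\tau_x=1-\exp(-\lambda T_x),\qquad \lambda=\frac{1-c}{4c}.
\label{tau}
\end{equation}
We write $X\to Y$ if a directed open path, possibly of length zero, leads
from $X$ to $Y$. The sites finally recovered in an epidemic started from
$X$ are those $x$ with $X\to x$. The sets $\omega_x$ of open arrows out of
$x$ are independent, with a common law $\mu$ that has the symmetries of the
square. The threshold $c_c\in(0,1)$ is the supremum of the $c$ for which an
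infinite outbreak has positive probability, and $\varepsilon=c-c_c$.

Distances $|x|$ are taken in the maximum norm. The block $B_n(z)$ consists
of the sites within distance $n$ of $z$, and $\partial B_n(z)$ of those at
distance exactly $n$. We omit $z$ when it is the origin, and round radii
down. On the infinite lattice the outward and inward arm probabilities are
\begin{equation}
\pi^+(r,n)=\Pr(B_r\to\partial B_n),\qquad
\pi^-(r,n)=\Pr(\partial B_n\to B_r),
\end{equation}
both taken to be $1$ when $n\le r$.

On the periodic $L\times L$ lattice let $N_{\rm R}$ be the final number of
recovered sites for a seed at the origin. As in \cite{stz},
\begin{equation}
S=\langle N_{\rm R}\rangle,\quad M=\langle N_{\rm R}^2\rangle,\quad
U=M/S^2,\quad P=\pi^+(0,L/2).
\end{equation}
We also need the reversed order parameter $Q=\pi^-(0,L/2)$. Replacing
points by blocks, we define on the periodic lattice
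\begin{eqnarray}
G_r(x)=\Pr(B_r\to B_r(x)),\\
G_r(x,y)=\Pr(B_r\to B_r(x),\ B_r\to B_r(y)),
\end{eqnarray}
together with $P_r=\pi^+(r,L/2)$ and
\begin{equation}
S_r=\sum_xG_r(x),\qquad M_r=\sum_{x,y}G_r(x,y),\qquad
W_r=\frac{P_rM_r}{S_r^2}.
\end{equation}
Thus $S_0=S$, $M_0=M$ and $W_0=UP$. When $r$ is a fixed fraction of $L$,
the ratio $W_r$ involves only crossings between macroscopic sets.

Let $h(m,n)$ be the probability of an open path from left to right inside
$[0,m]\times[0,n]$, and let $g(n)=h(n,4n)$. The correlation length is
\begin{equation}
\xi=\min\{n\ge24:\ g(n)\notin[\delta,1-\delta]\},
\label{xi}
\end{equation}
where $\delta$ is a small constant fixed in lemma \ref{crit}, and
$\xi=\infty$ if there is no such $n$.

Throughout, $c$ lies in a fixed closed subinterval of $(0,1)$ with $c_c$
in its interior. The letters $C$, $\kappa$ and $\alpha<1$ denote positive
constants that depend only on this interval and may change from line to
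line. The notation $A\asymp B$ means $\kappa B\le A\le CB$.

\begin{theorem}\label{t1}
The following hold for the SIR model on the square lattice.

(i) If $c\le c_c$ or $L\le\xi$, then
\begin{equation}
S\asymp L^2PQ,\qquad M\asymp L^4PQ^2,\qquad UP\asymp1.
\label{hyper}
\end{equation}

(ii) If $c>c_c$ and $L\ge\xi$, then
$\kappa e^{-CL/\xi}\le UP\le Ce^{-\kappa L/\xi}$.

(iii) If $c<c_c$ and $L\ge\xi$, then $|UP-1|\le C(\xi/L)^\alpha$.

(iv) For $c\ne c_c$ we have
$\kappa|\varepsilon|^{-1}\le\xi\le C|\varepsilon|^{-1/\alpha}$.
At $c_c$ we have $\xi=\infty$, $PQ\ge\kappa/L$ and $P,Q\le CL^{-\alpha}$.
\end{theorem}

In particular the critical epidemic dies out, and $U$ diverges like $1/P$.
If $P$, $Q$ and $S$ have critical exponents $-\beta/\nu_\perp$,
$-\beta'/\nu_\perp$ and $\gamma/\nu_\perp$ in $L$, then
$\gamma=2\nu_\perp-\beta-\beta'$ and $M$ has exponent
$(\beta+2\gamma)/\nu_\perp$. The last relation, which was taken from
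percolation in \cite{stz}, thus holds whether or not $\beta'=\beta$.

\begin{theorem}\label{t2}
If $c\le c_c$ or $L\le\xi$, then for all integers $1\le r\le L/16$,
\begin{equation}
|UP-W_r|\le C\,(r/L)^\alpha .
\label{main}
\end{equation}
\end{theorem}

For the third result, recall that site-bond percolation has independent
sites and bonds, occupied with probabilities $p_{\rm s}$ and $p_{\rm b}$.
A site is \emph{wetted} from $X$ if it belongs to $X$, or ends a path from
$X$ whose bonds and sites, except possibly the last site, are occupied.
This combines two ways of counting used in \cite{stz}: wetted sites for
bond percolation, and occupied plus perimeter sites for site percolation.

\begin{theorem}\label{t3}
Consider a graph in which no site has more than three neighbors. Let the
$\tau_x$ be independent with any common law on $[0,1]$, with
$q_1=\langle\tau\rangle>0$ and $q_2=\langle\tau^2\rangle$. For an epidemic
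started from two neighboring sites, the final recovered set has exactly the
law of the set wetted from these sites in site-bond percolation with
\begin{equation}
p_{\rm s}=q_1^2/q_2,\qquad p_{\rm b}=q_2/q_1 .
\end{equation}
\end{theorem}

\section{Relation to percolation}
\label{s3}

We begin with the exact identity. Comparing epidemics through their local
infection probabilities goes back to \cite{kuulasmaa,kz}, and an
approximate description of lattice thresholds by the mean and variance of
$\tau$ was given in \cite{neri}.

\pf{Proof of theorem \ref{t3}}
Since $q_1^2\le q_2\le q_1$, both parameters are probabilities. Grow either
set by processing its sites in order of arrival. When $x$ is processed, let
$A$ be the set of its neighbors not yet in the growing set. In the epidemic
we add the sites of $A$ to which $x$ has an open arrow. In percolation we
add, if $x$ is occupied, those joined to $x$ by an occupied bond. In both
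cases the variables consulted have not been examined before.

Every processed site already has a neighbor in the set, so $|A|\le2$. The
law of a random subset of $A$ is then fixed by the probabilities that it
contains one given site and two given sites. These are $q_1$ and $q_2$ for
the epidemic, and $p_{\rm s}p_{\rm b}=q_1$ and $p_{\rm s}p_{\rm b}^2=q_2$
for percolation. The two growth processes have the same law.
\done

On the honeycomb lattice, or on a three-coordinated lattice in any
dimension, the stochastic SIR rule has $\lambda=(1-c)/(3c)$. From
$q_1=\lambda/(1+\lambda)$ and $q_2=2\lambda^2/[(1+\lambda)(1+2\lambda)]$ we
get
\begin{equation}
p_{\rm s}=\frac{2+c}{2(1+2c)},\qquad p_{\rm b}=\frac{2(1-c)}{2+c}.
\end{equation}
Hence $P$, $S$, $M$ and $UP$ equal their percolation values for all $L$
and $c$. With a single seed only the first step differs, and each of its
eight outcomes has positive probability in both models. The two laws then
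agree within constant factors, so the threshold and the exponents of $P$,
$S$ and $M$ still coincide.

With four neighbors one would also need
$\langle\tau^3\rangle=q_2^2/q_1$. This is the case of equality in the
Cauchy--Schwarz inequality, and it fails for (\ref{tau}). From now on we
work on the square lattice, directly with the arrows.

An event is increasing if opening arrows cannot destroy it. The arrows are
increasing functions of independent variables, so Harris's inequality
holds: increasing functions are positively correlated \cite{grimmett}.
One consequence is the square-root trick. If a union of $k$ increasing
events has probability at least $t$, then one of them has probability at
least $\phi_k(t)=1-(1-t)^{1/k}$.

We need an estimate of Russo--Seymour--Welsh type \cite{rsw}. Estimates of
this kind for the epidemic go back to \cite{cox}. We prove the form we use,
which starts from a crossing in the easy direction, by adapting the
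reflection and chaining ideas of \cite{rsw,ntw}. The dependence is harmless
because the reflection step only requires a path that \emph{enters} an
explored path.

\begin{lemma}\label{lrsw}
For each integer $k\ge1$ there is a continuous increasing function $f_k$,
positive on $(0,1]$ and with $f_k(1)=1$, such that
$h(kn,n)\ge f_k(g(n))$ for all $c$ and all $n\ge24$.
\end{lemma}

\pf{Proof}
Let $s=\lfloor n/24\rfloor$. Call row $0$ the floor, and let $F_j$ be the
floor sites within distance $s$ of $(4js,0)$. All paths in this proof lie
between rows $0$ and $24s$. A segment of length $4n$ is covered by $100$
translates of $F_0$. So each of the following has probability at least
$t_1=\phi_{100}(g(n))$:

(a) an open path from row $24s$ to $F_0$, touching the floor only at its
end;

(b) an open path from $F_2$ to row $24s$.

Let $D=[-8s,8s]\times[0,24s]$. A \emph{hook} is a self-avoiding path in $D$
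from the right side to $F_0$ that touches the right side only at its start
and the floor only at its end. The final part of a path (a) reaches $F_0$
inside $D$ from the left, right or top side. One of these three events has
probability at least $t_2=\phi_3(t_1)$. In the first two cases, by
reflection, an open hook exists with probability at least $t_2$. In the
third case the path crosses the square $[-8s,8s]\times[8s,24s]$ downwards.
By rotation, this square is crossed from right to left with probability at
least $t_2$. The two paths meet and together contain a hook. In all cases
an open hook exists with probability at least $t_2^2$.

Every hook has on its left a region containing the corner $(8s,0)$. The
outer boundary of the union of two such regions is made of arcs of the two
hooks, followed in their own direction. Hence there is an outermost open
hook $\Gamma$ whenever there is an open hook. Fix a value $\sigma$ of
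$\Gamma$, and let $\sigma'$ be its mirror image in column $8s$. Let $V$ be
the set of sites under the arc $\sigma\cup\sigma'$ and not on it, including
floor sites. The event $\Gamma=\sigma$ depends only on arrows out of sites
not in $V$.

We have $F_2\subset V$, and a path (b) uses only arrows out of $V$ until it
hits the arc, which it must do. By symmetry, such arrows lead from $F_2$ to
$\sigma$ with probability at least $\phi_2(t_1)$, independently of
$\Gamma=\sigma$. Summing over $\sigma$, an open path from $F_2$ to $F_0$
has probability at least $t_3=t_2^2\phi_2(t_1)$.

For $j\le0$, a path from $F_2$ to $F_j$ and a path from $F_{j+1}$ to
$F_{j-1}$ have interlaced ends on the floor. They meet, and give a path
from $F_2$ to $F_{j-1}$. By induction and Harris's inequality, $F_2$ is
joined to $F_{-12k}$ with probability at least $t_3^{12k+1}$. Since
$24s\le n<48s$, this is a lower bound for $h(kn,n)$ of the required form.
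\done

A \emph{ring in the annulus $(r,n)$ about $z$} is an open self-avoiding
counterclockwise circuit around $z$ whose sites obey $r<|x-z|<n$. We write
$\eta(r,n)$ for the probability that there is none. Any site of a ring
leads to any other, so a path entering a ring can be continued along any
path leaving it. As with hooks, the outer boundary of the union of two
interiors is a ring, and so is the boundary of the component of $z$ in
their intersection. Outermost and innermost rings are therefore well
defined.

Suppose the four rectangles of a square frame are crossed in the
counterclockwise sense. The last part of each crossing meets the first part
of the next in a corner. This gives a closed walk of winding number one,
which contains a ring. In particular
\begin{equation}
1-\eta(n,3n)\ge h(6n,n)^4\qquad(n\ge2).
\label{frame}
\end{equation}

\begin{lemma}\label{crit}
There is $\delta\in(0,1/4)$ such that the following hold for $n\ge24$.

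(a) If $g(n)<2\delta$, then $c>c_c$ and $\pi^+(n,m)\le Ce^{-\kappa m/n}$
for all $m$.

(b) If $g(n)>1-2\delta$, then $c<c_c$. Moreover, for $6n\le r\le L/16$ and
all $x$, both $P_r$ and $G_r(x)$ are at least $1-Ce^{-\kappa r/n}$.
\end{lemma}

\pf{Proof}
(a) Call $z\in n\mathbb{Z}^2$ active if $B_n(z)\to\partial B_{2n}(z)$.
This requires an easy crossing of one of four $n\times4n$ rectangles, so it
has probability at most $8\delta$. On the coarse lattice these events have
a bounded range of dependence. A path from $B_n$ to $\partial B_m$ yields a
self-avoiding chain of at least $m/n-C$ active sites, with diagonal steps
allowed, starting in $B_n$. A fixed fraction of them are independent, and
there are at most $9\cdot8^j$ chains of $j$ steps. For small $\delta$ this
gives the bound, and hence extinction. The hypothesis persists under a
small change of $c$, so $c>c_c$.

(b) Call $z\in2n\mathbb{Z}^2$ good if there is a ring in the annulus
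$(n,3n)$ about $z$. Rings of neighboring good sites intersect, because
their interiors overlap and neither contains the other. A chain of good
sites thus carries the infection in both directions. Good sites have a
bounded range of dependence and density at least $f_6(1-2\delta)^4$.
Such a field dominates independent site percolation of density $0.99$ once
its own density is close enough to one \cite{lss}, which holds for small
$\delta$. So the epidemic can survive. Again the hypothesis is open in $c$,
whence $c<c_c$.

By the Peierls argument, except with probability $Ce^{-\kappa r/n}$, a good
chain joins $B_{r/2}$ to infinity. With the same bound, one joins $B_{r/2}$
to $B_{r/2}(x)$ inside the square of side $7L/8$ centered midway between
$0$ and $x$. That square and its annuli fit in the periodic lattice, and
the end rings lie in $B_r$ and $B_r(x)$.
\done

It follows that $g(n)\ge2\delta$ for $c\le c_c$ and $g(n)\le1-2\delta$ for
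$c\ge c_c$, for all $n\ge24$. So $\xi=\infty$ at $c_c$. When $\xi$ is
finite, part (a) applies at $n=\xi$ if $c>c_c$, and part (b) if $c<c_c$.
Put
\begin{equation}
\ell=L\quad(c\le c_c),\qquad \ell=\min(L,\xi)\quad(c>c_c).
\end{equation}
By lemma \ref{lrsw}, rectangles of any fixed shape and of size at most a
fixed multiple of $\ell$ are crossed with probability bounded below. For
widths of $\xi$ or more when $c>c_c$, one applies the lemma at $n=\xi-1$
with a larger $k$, and for bounded sizes a straight path suffices. The same
then holds for rings in annuli of fixed shape, once they are large enough
to contain a frame.

\begin{lemma}\label{arms}
For either sign,
\begin{eqnarray}
\eta(r,n)\le C[(r+1)/n]^\alpha &\qquad& (n\le\ell),\label{a1}\\
\pi^\pm(r,n)\le C[(r+1)/n]^\alpha && (n\le\xi),\label{a2}\\
\pi^\pm(r,m)\,\pi^\pm(4m+4,n)\le C\pi^\pm(r,n) && (m\le\ell),\label{a3}\\
\pi^+(m,\ell)\,\pi^-(m,\ell)\ge\kappa(m+1)/\ell && (m\le\ell).\label{a4}
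\end{eqnarray}
\end{lemma}

\pf{Proof}
For (\ref{a1}) and (\ref{a2}) we use independence in disjoint annuli
$(m,2m)$, with $m$ running over large powers of $4$ between $r$ and $n/2$.
For $n\le\ell$ each contains a ring with probability at least $\kappa$. For
$n\le\xi$ each blocks an arm with probability at least
$(1-g(m))^4\ge\delta^4$.

For (\ref{a3}), add to the two arms a ring in $(m/2,m)$, a ring in
$(4m+4,8m+8)$, and a path between $B_{m/2}$ and $\partial B_{8m+8}$ in the
direction of the arms. Together they contain an arm between radii $r$ and
$n$. If $r>m/2$ or $n<8m+8$, the added path itself supplies the
corresponding end. By Harris's inequality the additions cost a constant
factor. For bounded $m$ we instead open all arrows out of $B_{8m+8}$.

For (\ref{a4}), cover the middle column of $[-\ell,\ell]\times[0,\ell]$ by
at most $C\ell/(m+1)$ blocks $B_m(z)$ centered on it. A self-avoiding
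left-right crossing, cut at a visit to this column, contains an inward and
an outward arm between some $B_m(z)$ and $\partial B_\ell(z)$. They use
arrows out of disjoint sets of sites. For independent finite-valued
variables, the probability that two events occur on disjoint sets of
variables is at most the product of their probabilities \cite{reimer}. So
$h(2\ell,\ell)\le C\ell(m+1)^{-1}\pi^+(m,\ell)\pi^-(m,\ell)$.
\done

\section{Finite-size scaling}
\label{s4}

We first bound the moments. Write $A_\pm=\pi^\pm(r,\ell)$.

\begin{lemma}\label{mom}
For $0\le r\le\ell/16$,
\begin{eqnarray}
\kappa\ell^2A_+A_-\le S_r\le CL^2A_+A_-,\label{Sb}\\
\kappa\ell^4A_+A_-^2\le M_r\le CL^4A_+A_-^2.\label{Mb}
\end{eqnarray}
If $\ell=L$ and $\rho\ge1$, the terms in which two of the points (the
origin included) are closer than $\rho$ make up a fraction at most
$C\rho/L$ of $S_r$ and of $M_r$.
\end{lemma}

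\pf{Proof}
Let $x,y\in B_{\ell/16}$. Take a ring in $(\ell/8,\ell/4)$ about the
origin, an outward arm from $B_r$ to radius $\ell/3$, and inward arms from
radius $\ell/3$ to $B_r(x)$ and to $B_r(y)$. For large $\ell$ each arm
meets the ring. Harris's inequality gives $G_r(x)\ge\kappa A_+A_-$ and
$G_r(x,y)\ge\kappa A_+A_-^2$, and hence the lower bounds. For bounded
$\ell$ they follow from $S_r,M_r\ge1$.

For the upper bounds we may assume $|y|\le|x|$. Set
$d=\min(|y|,|x-y|)$ and
\[
u=\lfloor\min(|x|,\ell)/3\rfloor,\qquad v=\lfloor\min(d,\ell)/3\rfloor .
\]
If $r<u$, a path from $B_r$ to $B_r(x)$ contains an outward arm in $B_u$
and an inward arm in the disjoint block $B_u(x)$. So in all cases
\begin{equation}
G_r(x)\le\pi^+(r,u)\,\pi^-(r,u).
\label{g2}
\end{equation}
We claim that also
\begin{equation}
G_r(x,y)\le C\pi^+(r,u)\,\pi^-(r,u)\,\pi^-(r,v).
\label{g3}
\end{equation}
For $r\ge v$ this follows from (\ref{g2}). For $r<v$ there is a third,
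inward, arm in $B_v(y)$. The sites of this block are at distances between
$2|y|/3$ and $4|y|/3$ from the origin. Let $m=\lfloor|y|/2\rfloor$. If
$m\ge u$, the block misses $B_u$. Otherwise we keep only the pieces of the
first arm between radii $r$ and $m$ and between radii $4m+4$ and $u$. We
treat the arm about $x$ in the same way, with $m=\lfloor|x-y|/2\rfloor$.
The events kept depend on disjoint sets of sites, and (\ref{a3})
reassembles their probabilities into (\ref{g3}).

Since $\pi^\pm(m,n)\le\pi^\pm(4m+4,n)$, inequality (\ref{a3}) gives
$\pi^\pm(r,m)\le CA_\pm/\pi^\pm(m,\ell)$ for $m\le\ell$. We use this at
$m=u$ and $m=v$, and then (\ref{a4}), which also bounds $\pi^-(v,\ell)$
from below. The result is
\begin{equation}
G_r(x)\le\frac{CA_+A_-L}{|x|+1},\qquad
G_r(x,y)\le\frac{CA_+A_-^2L^2}{(|x|+1)(d+1)}.
\end{equation}
All remaining statements follow from
$\sum_{|x|<\rho}(|x|+1)^{-1}\le C\rho$.
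\done

\pf{Proof of theorem \ref{t1} (i) and (ii)}
If $\ell=L$, then (\ref{a3}) gives $\pi^\pm(r,L/2)\asymp A_\pm$. Lemma
\ref{mom} now yields (\ref{hyper}), and more generally
\begin{equation}
W_r\asymp1\qquad(0\le r\le L/16).
\label{Wb}
\end{equation}

In case (ii) we have $\ell=\xi$, and we take $r=0$. By independence,
$P\le\pi^+(0,\xi/2)\pi^+(\xi,L/2)$, which is at most
$CA_+e^{-\kappa L/\xi}$ by (\ref{a3}) and lemma \ref{crit}. A straight
chain of good sites at scale $n=\xi$ gives
$\pi^+(4\xi+4,L/2)\ge e^{-CL/\xi}$, so $P\ge\kappa A_+e^{-CL/\xi}$ by
(\ref{a3}). Lemma \ref{mom} gives
$\kappa(\xi/L)^4\le UA_+\le C(L/\xi)^4$. We multiply these bounds and
absorb the powers in the exponentials.
\done

Theorem \ref{t2} needs more than bounds within constant factors. The
amplitudes attached to the seed and to each target must factor out with a
small relative error. The next lemma provides this. It uses the monotone
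coupling by which Hillairet \cite{hillairet} constructs the incipient
infinite cluster of \cite{kesten}; see also \cite{gps}. We add two
features. The exploration always starts on the side of the targets, which
removes the dependence between arrows. A random label then turns the
coupling into a relative estimate, however small the probabilities are.

Consider an annulus $(r,n)$ about $z$ in the periodic lattice, with
$n\le L/4$. Call either of the sets $\{|x-z|\le r\}$ and $\{|x-z|\ge n\}$
the source side, and the other the target side.

\begin{lemma}\label{fact}
For $i=1,2$, let $X_i$ be a nonempty subset of the source side, and $H_i$ a
nonempty increasing event depending only on arrows out of that side. For
$j=1,2$, let ${\cal Y}_j$ be a nonempty family of nonempty subsets of the
target side. Let $E_{ij}$ be the event that $H_i$ occurs and $X_i\to Y$ for
every $Y\in{\cal Y}_j$. If $\eta=\eta(r,n)<1/2$, then
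\begin{equation}
\frac{1-2\eta}{1+2\eta}\le
\frac{\Pr(E_{11})\Pr(E_{22})}{\Pr(E_{12})\Pr(E_{21})}
\le\frac{1+2\eta}{1-2\eta}.
\label{cross}
\end{equation}
\end{lemma}

\pf{Proof}
Put $w_i=1/\Pr(E_{i1})$. Let $\nu_j$ be the law on pairs $(i,\omega)$ that
is proportional to $w_i\Pr(\omega)$ for $\omega\in E_{ij}$ and is zero
otherwise. The label $i$ is uniform under $\nu_1$. Under $\nu_2$, the odds
of label $2$ against label $1$ are the ratio in (\ref{cross}). It suffices
to couple $\nu_1$ and $\nu_2$ so that the labels agree with probability at
least $1-\eta$.

We reveal three configurations together, one site at a time: $\omega^0$
with the original law, and $\omega^j$ with the law given by $\nu_j$. Given
the values of $\omega^j$ revealed so far, its law at a new site $x$ is
$\mu$ times an increasing function, because the $E_{ij}$ are increasing.
By Harris's inequality this law dominates $\mu$. We can therefore draw the
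three values from their own conditional laws so that
$\omega^0_x\subset\omega^1_x\cap\omega^2_x$ \cite{strassen}. Since each
draw uses the correct conditional law, the marginals are preserved even if
the order of the sites depends on earlier draws.

The order is as follows. Complete the revealed part of $\omega^0$ by
declaring all other arrows open. If the annulus then has no ring, stop.
This implies that $\omega^0$ has no ring, so it has probability at most
$\eta$. Otherwise let $\Gamma$ be the ring nearest the target side, and let
$K$ consist of $\Gamma$ and all sites on the same side of $\Gamma$ as the
targets. If $K$ has an unrevealed site, reveal one and repeat. If not,
stop.

The completed configuration only decreases, so $K$ only grows. At a stop
of the second kind the revealed set is thus exactly $K$, and $\Gamma$ is
open in all three configurations. Every path between the two sides meets
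$\Gamma$. Given the revealed values, $E_{ij}$ is therefore the intersection
of
\[
H_i\cap\{X_i\to\Gamma\}\qquad\mbox{and}\qquad
\{\Gamma\to Y\mbox{ for all }Y\in{\cal Y}_j\}.
\]
A path stopped on first reaching $\Gamma$ uses no arrow out of $K$, so the
first event is independent of what has been revealed. A path taken from its
last visit to $\Gamma$ stays in $K$, so the second event is already
decided, and it holds for $\omega^j$. The conditional probability of label
$i$ is thus proportional to $w_i\Pr(H_i,\,X_i\to\Gamma)$, with $\Gamma$
held fixed, for both values of $j$. We may take the two labels equal.
\done

\pf{Proof of theorem \ref{t2}}
Here $\ell=L$. Let $t=(r/L)^{1/3}$, which by (\ref{Wb}) we may assume to be
small. Set $n=\lfloor t^2L\rfloor$ and $\rho=tL$. By (\ref{a1}), both
$\eta(r,n)$ and $\eta(n,\rho/2)$ are at most $Ct^\alpha$. We write
$A\simeq B$ when $|A/B-1|\le Ct^\alpha$, and define the amplitudes
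\begin{equation}
a_\pm=\pi^\pm(0,n)/\pi^\pm(r,n).
\end{equation}
Let $0$, $x$ and $y$ be at mutual distances at least $\rho$.

We first enlarge the seed. Apply lemma \ref{fact} about the origin with
$X_1=\{0\}$, $X_2=B_r$, sure events $H_i$, and
${\cal Y}_1=\{\partial B_n\}$. Taking for ${\cal Y}_2$ the border, one
block or two blocks, we get
\begin{eqnarray}
P\simeq a_+P_r,\qquad \Pr(0\to B_r(x))\simeq a_+G_r(x),\label{seed1}\\
\Pr(0\to B_r(x),\ 0\to B_r(y))\simeq a_+G_r(x,y).\label{seed2}
\end{eqnarray}

Next we enlarge the target $x$. Let $Y$ be $\{y\}$ or $B_r(y)$, and let $H$
be the event that $0\to Y$ by a path avoiding $B_n(x)$. If there is a ring
in $(n,\rho/2)$ about $x$, any path from $0$ to $Y$ can be diverted along
it so as to avoid $B_n(x)$. For $Z=\{x\}$ and for $Z=B_r(x)$, Harris's
inequality then gives
\begin{equation}
1-\eta(n,\rho/2)\le\frac{\Pr(H,\ 0\to Z)}{\Pr(0\to Y,\ 0\to Z)}\le1.
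\label{divert}
\end{equation}
Apply lemma \ref{fact} about $x$, with the targets inside. Take
$X_1=\partial B_n(x)$ with $H_1$ sure, $X_2=\{0\}$ with $H_2=H$, and the
single targets $\{x\}$ and $B_r(x)$. With (\ref{divert}) this gives
\begin{equation}
\Pr(0\to x,\ 0\to Y)\simeq a_-\Pr(0\to B_r(x),\ 0\to Y).
\label{target}
\end{equation}
Taking $H_2$ sure gives the same relation without $Y$.

We use (\ref{target}) at $x$, then at $y$, and finally (\ref{seed1}) and
(\ref{seed2}), to find
\begin{equation}
G_0(x)\simeq a_+a_-G_r(x),\qquad G_0(x,y)\simeq a_+a_-^2G_r(x,y).
\end{equation}
By lemma \ref{mom}, the positions left out contribute a fraction at most
$Ct$ of each of $S$, $S_r$, $M$ and $M_r$. Therefore
\begin{equation}
P\simeq a_+P_r,\qquad S\simeq a_+a_-S_r,\qquad M\simeq a_+a_-^2M_r.
\end{equation}
The two amplitudes cancel separately in $PM/S^2$, so $UP\simeq W_r$.
With (\ref{Wb}) this proves (\ref{main}).
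\done

\pf{Proof of theorem \ref{t1} (iii)}
By part (i) we may assume that $L/\xi$ is large. Take
$r=\lfloor\sqrt{L\xi}\rfloor$. By lemma \ref{crit}(b), $P_r$ and $S_r/L^2$
are within $Ce^{-\kappa r/\xi}$ of one. As $S_r^2\le M_r\le L^4$, so is
$W_r$. Theorem \ref{t2} gives the result.
\done

\pf{Proof of theorem \ref{t1} (iv)}
The bounds at $c_c$ follow from (\ref{a2}) and (\ref{a4}). For the lower
bound on $\xi$ we follow \cite{ccfs}. The derivative $\partial_cg(n)$ is
the covariance of the crossing event with a sum of at most $Cn^2$
independent, centered and bounded terms $\partial_c\ln\mu(\omega_x)$. Hence
$|\partial_cg(n)|\le Cn$. At $n=\xi$, the values of $g(n)$ at $c$ and at
$c_c$ differ by at least $\delta$, so $C\xi|\varepsilon|\ge\delta$.

For the upper bound we use the decision-tree method of \cite{drt}. Let
$24\le n<\xi$. By monotonicity, $n$ is also below the correlation length
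at every rate between $c$ and $c_c$. Call a site pivotal if changing its
arrows can change whether the crossing defining $g(n)$ occurs. If a
randomized procedure decides this crossing and reads each $\omega_x$ with
probability at most $\theta$, then \cite{osss}
\begin{equation}
g(n)[1-g(n)]\le\theta\sum_x\Pr(x\mbox{ is pivotal}).
\label{osss}
\end{equation}
Choose a column of the rectangle uniformly. Within the rectangle, explore
the sites reached from the column, and the sites leading to it together
with their neighbors. This decides the crossing. A site at distance $m$
from the column is read with probability at most $\pi^-(0,m)+\pi^+(1,m)$.
Averaging over the column and using (\ref{a2}), we may take
$\theta=Cn^{-\alpha}$.

If ${\cal A}$ is a nontrivial increasing set of values of $\omega_x$, then
(\ref{tau}) shows that $-\partial_c\mu({\cal A})$ is positive and
continuous in $c$. There are finitely many such sets, so it is at least
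$\kappa$. Differentiating site by site, $-\partial_cg(n)$ is at least
$\kappa$ times the sum in (\ref{osss}), and hence at least
$\kappa n^\alpha$. Integration between $c$ and $c_c$ gives
$\kappa n^\alpha|\varepsilon|\le1$, which bounds $\xi$.
\done

Theorem \ref{t2} has two consequences for universality. Its proof at the
threshold uses only independence between sites, the lattice symmetries,
Harris's inequality, continuous and monotone dependence on a parameter, and
a positive probability that all four arrows are open. It therefore applies
also to other laws of the infectious period that have a threshold,
including bond percolation (constant $\tau$), and to site percolation
($\tau=1$ with probability $p$, and $\tau=0$ otherwise).

First, take $r=\lfloor\zeta L\rfloor$ in one of these critical models.
Suppose that, for a sequence of $\zeta$ tending to zero, the crossing
probabilities $P_r$, $G_r(x)$ and $G_r(x,y)$ converge as $L\to\infty$ for
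almost all values of $x/L$ and $y/L$. Since $S_r\ge r^2$, dominated
convergence gives $W_r\to W(\zeta)$. By (\ref{main}), every limit point of
$UP$ lies within $C\zeta^\alpha$ of $W(\zeta)$. Hence both limits in
\begin{equation}
\lim_{L\to\infty}UP=\lim_{\zeta\to0}W(\zeta)
\end{equation}
exist, and they are equal. Two models with the same limiting crossing
probabilities thus have the same limit of $UP$.

Second, the two ways of counting a critical site-percolation cluster in
\cite{stz}, with and without its perimeter, give values of $UP$ whose
difference tends to zero when the same $P$ is used. Indeed, requiring the
target to be occupied multiplies $G_0(x)$ by exactly $p$ for $x\ne0$. For
two separated targets, the diversion used in (\ref{divert}) shows that, up
to a small relative error, each is reached by a path avoiding the other.
That event is independent of $\omega_x$ and $\omega_y$, so $G_0(x,y)$ is
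multiplied asymptotically by $p^2$. Nearby points are negligible by lemma
\ref{mom}, and the factors of $p$ cancel in $U$.

\section{Conclusion}
\label{s5}

We have derived the finite-size behavior of $UP$ for the stochastic SIR
model on the square lattice directly from the rules of the model. The
moments obey hyperscaling with an outward and an inward order parameter.
The product $UP$ is of order one at the threshold and tends to $1$ and $0$
on its two sides, with a crossover governed by $L/\xi$. Both microscopic
amplitudes cancel in $UP$, which is fixed by macroscopic crossing
probabilities up to a power-law error. On three-coordinated lattices the
agreement with percolation is an exact identity at every size.

On the square lattice it remains to show that the critical crossing
probabilities converge to those of percolation, an instance of the
universality conjecture of \cite{langlands}. Our results reduce the
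equality of the limiting values of $UP$ to that statement. The value
$1.0167(1)$ itself remains a numerical estimate.

\end{document}
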